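# The honeycomb conjecture for convex tilings holds in every normed plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lángi and Wang proved that, in any normed plane, a hexagonal tiling minimizes the average *squared* perimeter among normal convex tilings with cells of unit area. They asked whether the same holds for the average perimeter. We prove that it does, for every norm. We also obtain a remainder term, which shows that in every normed plane the exponent can be taken smaller than 1.

## 1. Introduction

Let $\|\cdot\|$ be a norm on $\mathbb R^2$ with unit disk $M$. Write $|X|$ for area. Lengths and perimeters are measured in the norm. The *isoperimetrix* is
$$K=\{q:\det(q,x)\le\|x\|\text{ for all }x\}.$$
Let $A_n$ be the least area of a convex polygon with at most $n$ sides containing $K$. By a theorem of Dowker [3], $A_6$ is attained by a centrally symmetric hexagon, possibly a parallelogram. Scaled to unit area, this hexagon tiles the plane by translations and has perimeter
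$$P^*=2\sqrt{A_6}.$$

A convex tiling $\mathcal T$ is *normal* if the Euclidean inradii and circumradii of its cells lie between two positive constants. Let $\mathcal T(R)$ be the set of cells in the Euclidean disk of radius $R$ about the origin $o$, and let $N(R)$ be their number. Put
$$\underline P_\alpha(\mathcal T)=\liminf_{R\to\infty}\frac1{N(R)}\sum_{C\in\mathcal T(R)}\operatorname{per}(C)^\alpha .$$

**Previous results.** In the Euclidean plane, the honeycomb conjecture was proved by L. Fejes Tóth for convex cells (see [4]) and by Hales [5] in general. For normal convex tilings with unit-area cells, Lángi and Wang [6] proved $\underline P_\alpha\ge (P^*)^\alpha$ in the following cases:

- for $\alpha=2$ and every norm;
- for some $\alpha<2$, if the norm is smooth and strictly convex;
- for $\alpha=1$, under a convexity condition on the sequence $\sqrt{A_n}$.

The last condition holds when $M$ is very close to a circle, or is a regular $2k$-gon with $k\ne4,5,7$. It fails for $k=4,5,7$. Question 1.1 of [6] asks whether the case $\alpha=1$ holds for every norm. Other anisotropic results concern lattice tilings [1], the hexagonal norm [9], and periodic two-cell tilings in the $\ell_1$ norm [8].

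**New results.** Put $\delta=\min\{A_5/A_6-1,\ 1/10\}$.

**Theorem 1.** *Let $\mathcal T$ be a normal convex tiling of any normed plane, with cells of area at least 1. Let $N_-(R)$ be the number of cells in $\mathcal T(R)$ with perimeter less than $P^*$. Then*
$$\sum_{C\in\mathcal T(R)}\min\Big\{\frac{\operatorname{per}(C)}{P^*},\,2\Big\}\ \ge\ N(R)+\frac{\delta^2}{150}N_-(R)-O(R).$$
*In particular, $\underline P_1(\mathcal T)\ge P^*$.*

**Corollary 2.** *For these tilings, $\underline P_\alpha(\mathcal T)\ge(P^*)^\alpha$ whenever $\alpha\ge1-\delta^2/8$. Here $\delta>0$ unless $M$ is a parallelogram, in which case the inequality holds for all $\alpha>0$.*

We do not treat nonconvex cells.

**The method.** The cell-by-cell estimate of [6] cannot prove Theorem 1. For the regular octagon, $A_4+A_8=2A_6$. So in this norm the Archimedean tiling by squares and octagons has average $\operatorname{per}(C)/\sqrt{|C|}$ equal to $\sqrt{A_4}+\sqrt{A_8}<P^*$. A proof must use the way cells of equal area fit together.

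As in [2, 6], we compare each cell $C$ with the polygon $C^*$ circumscribed about $K$ with the same edge directions. The new ingredient is a flux across edges (Section 4). It shows that cells of perimeter below $P^*$ force one of two things. Either neighbouring polygons $C^*$ prescribe different lengths for their common edge, or the edge directions at some vertices are not optimal. Each costs more perimeter than is saved. Edge terms that cancel between neighbours are also used, in a different form, in [5].

## 2. Preliminaries

### Classical facts

Scale the norm so that $A_6=1$ and $P^*=2$. For a cell $C$, let $V=V_C=\operatorname{per}(C)/2$. This is the mixed area of $C$ and $K$. We use the following results.

- The sequence $A_n$ is convex [3].
- The lattice packing density of $K$ equals $|K|/A_6$ [4] and exceeds $0.8926$ [10]. Thus $8/9<|K|\le1$.
- Minkowski's inequality for mixed areas, the Blaschke–Santaló inequality $|M||K|\le\pi^2$, and Gołąb's inequality $\operatorname{per}(M)\ge6$ (see [11]).
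- A centrally symmetric convex subset of a triangle has at most $2/3$ of its area.

If $\delta=0$, then $A_n=1$ for all $n\ge5$. Hence $|K|=A_5=1$, so $K$ and $M$ are parallelograms. Minkowski's inequality then gives $V\ge1$ for every cell, which proves both results. From now on $\delta>0$.

We claim that
$$A_3\ge\tfrac32,\qquad A_n\ge1+\delta(6-n)\quad(n\ge3).\tag{1}$$
A triangle $T\supset K$ satisfies $1\le|T\cap-T|\le\frac23|T|$, which gives the first bound. The second follows from convexity, unless $n\ge7$ and $A_5>1.1$.

In that case $A_4>1.2$, and the classical inequality $|K|\ge\frac34A_4$ gives $A_n>0.9$, as required. To recall its proof, the circumscribed parallelogram with unit side directions $\xi,\xi'$ has area $4/|\det(\xi,\xi')|\ge A_4$. Hence $\frac{A_4}{4}M\subset K$, and $2|K|=\operatorname{per}(K)\ge\frac32A_4$.

Put $A=1+2\delta$. Then $A\le A_4$ and $A\le6/5$.

### Making the tiling trivalent

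Vertices are points lying in at least three cells, and edges are the segments $C\cap C'$. All angles lie in $(0,\pi]$.

At a vertex of degree at least four, choose an angle such that neither it nor its two neighbouring angles is straight. These three angles sum to less than $2\pi$. So some direction $\xi$ splits the chosen angle in such a way that each part, added to its neighbouring angle, is less than $\pi$. Attach the two edges of the chosen angle to a new vertex at the same point, joined to the old vertex by an edge of length zero and direction $\xi$.

Repeating this makes every vertex trivalent. The cells are unchanged as sets, all angles remain in $(0,\pi]$, and two cells share at most one edge. Let $n=n_C$ be the number of edges of $C$.

Global sums run over $\mathcal T(R)$, or over its vertices or edges. The signs $\lesssim,\gtrsim,\approx$ allow an additive error $O(R)$. By normality, $N(R)$ has order $R^2$, only $O(R)$ cells lie near the bounding circle, and all terms summed below are bounded. The turning angles total $2\pi$ around a cell and $\pi$ at a vertex. Therefore
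$$\#\{\text{vertices}\}\approx2N(R),\qquad\sum_C(n_C-6)\approx0.\tag2$$

### Circumscribed polygons

For a unit vector $\xi$, the line $\det(q,\xi)=1$ supports $K$. Choose a contact point $q(\xi)$, with $q(-\xi)=-q(\xi)$.

Orient every cell counterclockwise. At a corner with incoming direction $\xi$ and outgoing direction $\xi'$, let $W$ be the intersection of the two supporting lines. If $\xi=\xi'$, take $W=q(\xi)$. The *kite* of the corner is the union of the triangles $o\,q(\xi)\,W$ and $o\,W\,q(\xi')$. Its area is half the total length of its two *tangent segments* $[q(\xi),W]$ and $[W,q(\xi')]$.

The kites of a cell $C$ form a polygon $C^*$ circumscribed about $K$. Its area $k=k_C$ satisfies $k\ge A_n$.

The three kites at a vertex $v$ and their reflections in $o$ form a symmetric circumscribed hexagon $H_v$, possibly a parallelogram. Write its area as $\eta_v=1+\varepsilon_v$, so that $\varepsilon_v\ge0$.

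An edge $e$ determines a side of $C^*$ or of $H_v$, consisting of two tangent segments. Let $\ell_{C,e}$ and $\ell_{v,e}$ be *twice* the lengths of these sides. For an edge $e=uv$ between $C$ and $C'$, counting tangent segments gives
$$\sum_{f\subset C}\ell_{C,f}=4k_C,\qquad\sum_{f\ni v}\ell_{v,f}=2\eta_v,\qquad\ell_{C,e}+\ell_{C',e}=\ell_{u,e}+\ell_{v,e}.\tag3$$

Let $C,C',C''$ be the cells at $v$. Put $\beta_{C,v}=\eta_v-\ell_{v,f}$, where $f$ is the edge at $v$ that does not belong to $C$. The two sides of $H_v$ corresponding to $f$ span a parallelogram of area $\ell_{v,f}$, so $\beta_{C,v}\ge0$. By (3),
$$\beta_{C,v}+\beta_{C',v}+\beta_{C'',v}=\eta_v,\qquad\ell_{v,e}=\beta_{C,v}+\beta_{C',v}.\tag4$$

At a corner $(C,v)$ that is not straight, let $p_{C,v}$ be the area of the circumscribed parallelogram with the two edge directions of that corner. Thus $p_{C,v}\ge A$.

Call $v$ *regular* if $\eta_v<A$, and call an edge *regular* if both its ends are. At a regular vertex, $H_v$ is not a parallelogram. The three numbers $\beta$ are then positive: they are the absolute determinants of pairs of side vectors of $H_v$, the parameters used in [7]. Define $a,b,c>0$ by
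$$\beta_{C,v}=bc,\qquad\beta_{C',v}=ac,\qquad\beta_{C'',v}=ab.$$
Removing the two sides corresponding to $f$ adds to $H_v$ two triangles of total area $\beta_{C',v}\beta_{C'',v}/\beta_{C,v}=a^2$. Hence
$$\eta_v=ab+bc+ca,\quad\ell_{v,e}=\eta_v-ab,\quad p_{C,v}=\eta_v+a^2=(a+b)(a+c),\tag5$$
and likewise $p_{C',v}=\eta_v+b^2$. If $0<\rho\le\sqrt{A-\eta_v}$, then
$$a,b,c\ge\rho,\qquad a+b,\ b+c,\ c+a\le A/(2\rho).\tag6$$
The first bound follows from $p\ge A$. The second follows from $\eta_v\ge2\rho(a+b)-\rho^2$ and its two analogues.

## 3. Three lemmas on circumscribed polygons

Put $\bar\varepsilon_v=\min\{\varepsilon_v,2\delta\}$ and $\bar k=\min\{k,2\}$.

**Lemma 3.** *We have $\sum_v\bar\varepsilon_v\lesssim2\sum_C(\bar k_C-1)$. For each cell $C$, the sum of $\ell_{C,e}$ over its regular edges is at most $4\bar k_C$.*

*Proof.* Split each kite into its *sector*, inside $K$, and its *cap*, outside $K$. Truncate the area of each cap at $\chi=(A-|K|)/2$, and let $\hat k_C$ be the resulting total area of the kites of $C$.

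The three caps at $v$ have total area $(\eta_v-|K|)/2$. After truncation their total is at least $(1+\bar\varepsilon_v-|K|)/2$, and nothing is truncated at a regular vertex. With (2), this proves both assertions with $\hat k$ in place of $\bar k$.

Clearly $\hat k\le k$. To prove $\hat k\le2$, we show that a kite with sector area $S$ has truncated area at most $2S/|K|$. Write $W=\lambda w$ with $w\in\partial K$. The triangles $o\,q(\xi)\,w$ and $o\,w\,q(\xi')$ lie in the sector, and the kite has $\lambda$ times their total area. This settles the case $\lambda\le2/|K|$.

Suppose $\lambda>2/|K|$. Choose area-preserving coordinates with $w=(0,1)$ and $K\subset\{|y|\le1\}$. Let $g=\max_K|x|$. Then $4g\ge A$. The tangents from $W$ are $x=\kappa_1(\lambda-y)$ and $-x=\kappa_2(\lambda-y)$. Since $K$ contains a pair of points $\pm(g,y_0)$,
$$\kappa_1+\kappa_2\ge\frac g{\lambda-y_0}+\frac g{\lambda+y_0}\ge\frac{2g}\lambda .$$
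The contact points have height at most 1. The two triangles therefore give $S\ge g(1-1/\lambda)\ge A(2-|K|)/8$. Consequently
$$\Big(\frac2{|K|}-1\Big)S\ge\frac{A(2-|K|)^2}{8|K|}\ge\frac{A(4-3|K|)}8\ge\chi.\qquad\square$$

**Lemma 4.** *If $e=uv$ is a regular edge of $C$, then for every $\lambda>0$,*
$$2\ell_{C,e}\ge2-\lambda(p_{C,u}-1)-\lambda^{-1}(p_{C,v}-1).$$

*Proof.* Choose area-preserving coordinates in which the corresponding side of $C^*$ lies on $x=1$. The next and previous sides lie on lines $y=p_1/4+\zeta_1x$ and $y=-p_2/4+\zeta_2x$, where $p_1,p_2$ are the two parallelogram areas. Thus
$$\ell_{C,e}/2=(p_1+p_2)/4+\zeta_1-\zeta_2.\tag7$$
These three lines and their reflections bound a polygon containing $K$ with at most six sides. Its area is
$$2\int_{-1}^1\min_{i=1,2}(p_i/4+\zeta_ix)\,dx\ \ge\ 1.$$
For $0<t<1$, bound the minimum using $i=2$ on $[-1,2t-1]$ and $i=1$ on the rest. By (7),
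$$1\le(1-t)^2p_1+t^2p_2+2t(1-t)\ell_{C,e}.$$
Divide by $t(1-t)$ and note that $(1-t)/t$ takes every positive value. $\square$

**Lemma 5.** *Give the edges of $C$ real weights $d_e$ that vanish on nonregular edges. Put*
$$I=\sum_ed_e\operatorname{length}(e),\qquad I^*=\tfrac12\sum_ed_e\ell_{C,e},\qquad D=\tfrac18\sum_vp_{C,v}(d_e-d_{e'})^2.$$
*The last sum runs over the regular vertices of $C$, and $e,e'$ are the edges of $C$ at $v$. Then $V^2\ge k$ and*
$$\Big|I-\frac VkI^*\Big|\le2\sqrt{(V^2/k-1)D}.$$

*Proof.* Merge edges that meet at a straight angle; they have weight zero. For a real vector $x=(x_i)$, consider the lines $\det(q,\xi_i)=x_i$, where $\xi_i$ are the edge directions of $C$. In the coordinates used for (7), their signed side lengths are
$$L_i(x)=\tfrac12\ell_ix_i+\tfrac14p_{i,i+1}(x_{i+1}-x_i)+\tfrac14p_{i-1,i}(x_{i-1}-x_i).$$
The mixed area $B(x,x')=\frac12\sum x_i'L_i(x)$ is a symmetric bilinear form, with quadratic form
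$$Q(x)=\tfrac14\sum\ell_ix_i^2-\tfrac18\sum p_{i,i+1}(x_{i+1}-x_i)^2 .$$
Minkowski's inequality $B(x,x')^2\ge Q(x)Q(x')$ holds on the nonempty open cone of vectors with positive side lengths. Hence $Q$ has exactly one positive eigenvalue. Since $Q(\mathbf 1)=k>0$, the form $-Q$ is positive semidefinite on the $B$-orthogonal complement of $\mathbf 1$.

Let $x$ describe $C$. Then $Q(x)\ge1$, $B(x,\mathbf 1)=V$, $B(x,d)=I/2$ and $B(\mathbf 1,d)=I^*/2$. Let $x^\perp,d^\perp$ be the projections onto that complement. They satisfy
$$0\le-Q(x^\perp)\le V^2/k-1,\qquad-Q(d^\perp)=B(\mathbf 1,d)^2/k-Q(d)\le D,$$
because $B(\mathbf 1,d)^2\le\frac k4\sum\ell_id_i^2$. Now apply Cauchy–Schwarz to $B(x^\perp,d^\perp)=\frac12(I-VI^*/k)$. $\square$

## 4. The flux

For an edge $e=uv$ between $C$ and $C'$, define
$$F(C,e)=\sum_{w\in\{u,v\}}\frac{2\beta_{C,w}+4\beta_{C',w}}{3\eta_w}-2\ell_{C,e}.$$
By (4), the two fractions belonging to one corner of $C$ sum to $4/3$. Using (3), (4) and $\eta_w\ge1$, we get
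$$\sum_{e\subset C}F(C,e)=\tfrac43n-8k,\qquad F(C,e)+F(C',e)\le0,\qquad F(C,e)\le\tfrac83.\tag8$$
Thus a cell with $n\ge7$ and $k<1$ is a source of flux.

For a regular vertex $v$ and an edge $e$ at $v$, with $a,b$ as in (5), put
$$\rho_v=\sqrt{A-\eta_v},\qquad t_v=\frac{\rho_v^2}{2\delta}\le1,\qquad Y_v=\frac A{4\rho_v^2},\qquad y_{v,e}=\frac{a+b}{2\rho_v}.$$
Then $t_vY_v=Y_0:=A/(8\delta)$. By (5) and (6),
$$1\le y_{v,e}\le Y_v,\qquad p_{C,v},\,p_{C',v}\le Ay_{v,e}.\tag9$$

**Lemma 6.** *For every $C$ and $e=uv$ as above, there is $\Lambda\ge0$ such that*
$$F(C,e)\le\Lambda(\ell_{C',e}-\ell_{C,e})+\frac2\delta(\bar\varepsilon_u+\bar\varepsilon_v)+0.03.$$
*If $e$ is not regular, then $\Lambda=0$. If $e$ is regular, then*
$$\Lambda\le\tfrac23t_w\big(1+Y_w/\sqrt{y_{w,e}}\big)\qquad(w=u,v).\tag{10}$$

*Proof.* For a nonregular edge, use $F\le8/3$. Let $e$ be regular, and let $a_w,b_w,c_w$ be the parameters (5) at $w=u,v$. Put
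$$\rho=\min\{\rho_u,\rho_v\},\quad Z=\frac A{2\rho},\quad Y=\frac Z{2\rho}\ge1,\quad E=\varepsilon_u+\varepsilon_v,$$
$$\mu=\ell_{C',e}-\ell_{C,e},\qquad h=c_u(a_u-b_u)+c_v(a_v-b_v).$$
By (6), all six parameters lie in $[\rho,Z-\rho]$. Replacing the denominators $3\eta_w$ by 3 and using (3) and (4) gives
$$F(C,e)\le\mu+h/3.\tag{11}$$

Write $s_w=a_w+b_w$. We may assume $s_u\ge s_v$. Put $\kappa=\sqrt{2\rho s_u}\le s_u$. We shall find $g\in[0,2Z/\kappa]$ such that
$$h\le(g-1)\mu+4YE+2\sqrt{A(Y-1)E}.\tag{12}$$

*Bounds for $\mu$.* Put
$$s=b_u+b_v,\quad x_w=s_w-s,\quad m_w=b_wx_w,\quad m=m_u+m_v,\quad m'=-a_ux_v-a_vx_u.$$
Thus $x_u=a_u-b_v$, $x_v=a_v-b_u$ and $m+m'=-2x_ux_v$.

By (3), $\mu=2\ell_{C',e}-\ell_{u,e}-\ell_{v,e}$. Apply Lemma 4 to $C'$ with $\lambda=b_v/b_u$, and use (5). Then do the same for $C$ with $\lambda=a_v/a_u$. This gives
$$\mu\ge m-r,\qquad-\mu\ge m'-r',\tag{13}$$
where
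$$r=s\Big(\frac{\varepsilon_u}{b_u}+\frac{\varepsilon_v}{b_v}\Big),\qquad r'=(a_u+a_v)\Big(\frac{\varepsilon_u}{a_u}+\frac{\varepsilon_v}{a_v}\Big).$$
From (6), $r\le sE/\rho$, $r'\le2YE$ and $r+r'\le(2+2Y)E$. In particular, for $1\le g\le2Z/s$,
$$(g-1)m\le(g-1)\mu+(4Y-2)E.\tag{14}$$

*An identity for $h$.* Put $g_w=2(b_w+c_w)/s$. Expansion shows that
$$c_u(a_u-b_u)-(g_u-1)m_u=(b_v-b_u)(\eta_u-b_ub_v)/s.$$
Adding the same identity with $u$ and $v$ exchanged gives
$$h=g_um_u+g_vm_v-m+(\varepsilon_u-\varepsilon_v)(b_v-b_u)/s.\tag{15}$$
The last term has absolute value at most $E$. We also have
$$g_w\le2Z/s,\qquad g_w\le2Z/s_w.\tag{16}$$
The first bound is (6). For the second, note that
$$s_w(b_w+c_w)=\eta_w+b_w^2\le Z(b_w+\rho)\le Zs.$$
The middle inequality follows from $\eta_w\le2\rho Z-\rho^2$ and $(b_w-\rho)(Z-\rho-b_w)\ge0$.

*Case 1: $x_v\le x_u\le0$.* Exchange the roles of $a$ and $b$ in (15). Both terms of $m'$ are nonnegative, so $-h\ge-m'-E$. By (13), $h\le-\mu+(2Y+1)E$. Thus (12) holds with $g=0$.

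*Case 2: $x_u>0$ and $x_v\ge0$.* Take $g=\max\{1,(g_um_u+g_vm_v)/m\}$. Then $g\le 2Z/s$, and (14) and (15) give (12). By (16), the bound $g\le2Z/\kappa$ follows once we show $m_u/s_u+m_v/s_v\le m/\kappa$. This is equivalent to
$$m_v(\kappa-s_v)/s_v\le m_u(1-\kappa/s_u).$$
It is clear if $\kappa\le s_v$. Otherwise $\kappa>s$, and the left side is at most $x_v(\kappa-s-x_v)\le(\kappa-s)^2/4$. Since $s\ge2\rho$,
$$m_u\ge\rho(s_u-s)\ge\frac{\kappa^2-s^2}2,\qquad1-\frac\kappa{s_u}=1-\frac{2\rho}\kappa\ge\frac{\kappa-s}\kappa .$$
So the right side is at least $(\kappa-s)^2/2$.

*Case 3: $x_u>0>x_v$.* Now $m+m'=2|x_ux_v|$. By (13),
$$|x_ux_v|\le(1+Y)E,\qquad\mu\le m+2YE.$$
The second bound extends (14) to $0\le g<1$. Hence every $g\in[0,g_u]$ satisfies (14), and also $g\le2Z/s_u\le2Z/\kappa$.

If $g_u\le g_v$, take $g=g_u$. Then $g_um_u+g_vm_v\le gm$, and (12) follows.

If $g_u>g_v$, one of the choices $g\in\{g_u,g_v\}$ gives
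$$g_um_u+g_vm_v=gm+(g_u-g_v)m_0,\qquad m_0=\min\{m_u,|m_v|\}.$$
Here $a_u>b_v$ and $b_u>a_v$. Since $c_w=(\eta_w-a_wb_w)/s_w$, we get $c_u\le c_v+\varepsilon_u/s$. Also $|b_u-b_v|/s\le1-1/Y$. Therefore
$$g_u-g_v\le2(1-1/Y)+2\varepsilon_u/s^2.$$
We have $m_0\le|m_v|\le b_ub_v\le s^2/4$. Since $b_ub_v\le a_ub_u\le A$, we also have $m_0^2\le b_ub_v|x_ux_v|\le A(1+Y)E$. Using $(1-1/Y)^2(1+Y)\le Y-1$, we obtain
$$(g_u-g_v)m_0\le2\sqrt{A(Y-1)E}+E/2.$$
With (14) and (15), this proves (12).

*Conclusion.* Put $t=\rho^2/(2\delta)$, $\zeta=E/(2\delta)$ and $\Lambda=t(2+g)/3$. Since $tY=Y_0$ and $g\le2Y\sqrt{2\rho/s_u}$, the bound (10) holds at both ends. Moreover $1-t\le\zeta$ and $4tYE=A\zeta$, while
$$t^2A(Y-1)E=At(Y_0-t)E\le A(Y_0-\tfrac34)E=\tfrac14A(1-4\delta)\zeta\le\zeta/4.$$
Now (8), (11) and (12) yield
$$F\le tF+\tfrac83(1-t)\le\Lambda\mu+\tfrac{46}{15}\zeta+\tfrac13\sqrt\zeta .$$
Finally, $\frac13\sqrt\zeta\le\frac{14}{15}\zeta+\frac5{168}$ and $\frac5{168}<0.03$. $\square$

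**Lemma 7.** *At a regular vertex $v$, give two edges nonnegative weights satisfying (10) with $w=v$, and give the third edge weight zero. Then the sum of $p\,(\Lambda_e-\Lambda_{e'})^2$ over the three corners at $v$ is at most $\frac43A(1+Y_0)^2$.*

*Proof.* Write $Y=Y_v$, and let $y_1\le y_2$ be the two numbers $y_{v,e}$. Write the weights as $\frac23t_vx_i$, so that $0\le x_i\le X_i:=1+Y/\sqrt{y_i}$. By (9) and $t_v(1+Y)\le1+Y_0$, it suffices to prove
$$y_1(x_1-x_2)^2+y_1x_1^2+y_2x_2^2\le3(1+Y)^2.$$
By convexity we may take $x_i\in\{0,X_i\}$. If some $x_i$ is zero, the left side is at most
$$2(Y+\sqrt Y)^2=3(1+Y)^2-Y(\sqrt Y-2)^2-3.$$
At $(X_1,X_2)$ it equals
$$Y^2\big(1-\sqrt{y_1/y_2}\big)^2+(Y+\sqrt{y_1})^2+(Y+\sqrt{y_2})^2.$$
This increases with $y_2$, so take $y_2=Y$. It is then convex in $\sqrt{y_1}\in[1,\sqrt Y]$. Its endpoint values are $(1+Y)^2+2Y(1+Y)$ and $2(Y+\sqrt Y)^2$, and both are at most $3(1+Y)^2$. $\square$

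## 5. Summing over the tiling

Call a cell *cheap* if $V<1$. A cheap cell has $k<1$, and hence $n\ge7$. For any cell put $j=n-6$ and $\bar V=\min\{V,2\}$. Define
$$\gamma=\min\{\delta,0.015\},\quad\omega=6\gamma\delta,\quad d=\gamma(1+10\delta),\quad\theta=48\gamma,$$
$$\tau=1-\theta-d,\qquad\sigma=\tau\delta-0.515\,\delta^2.$$
These constants satisfy
$$\omega\le0.009,\quad d\le0.03,\quad\theta\le0.72,\quad\tau\ge\tfrac14,\quad0.19\,\delta\le\sigma\le\tau/10.$$

Call an edge *mixed* if it separates a cheap cell $C$ from a non-cheap cell. Give it the weight $d_e=2\omega\Lambda$, with $\Lambda$ from Lemma 6 for $(C,e)$. Give all other edges weight zero. By (10), $0\le d_e\le\frac43\omega(1+Y_0)=d$. Define $I,I^*,D$ for every cell as in Lemma 5.

Each vertex lies on either zero or two mixed edges. By Lemma 7,
$$\sum_CD\lesssim\tfrac38Ad^2\sum_{\rm cheap}n.\tag{17}$$

Now sum the flux over the cheap cells. By (8), edges between two cheap cells contribute at most zero. There are at most $\sum_{\rm cheap}n+O(R)$ mixed edges. Since $\theta=8\omega/\delta$, Lemmas 6 and 3 give
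$$\omega\sum_{\rm cheap}\big(\tfrac43n-8k-0.03n\big)\lesssim\sum_{\text{non-cheap}}I^*-\sum_{\rm cheap}I^*+\theta\sum_C(\bar k-1).\tag{18}$$
A mixed edge has the same actual length in both its cells. Therefore
$$\sum_{\text{non-cheap}}I\approx\sum_{\rm cheap}I.\tag{19}$$

We compare $I$ with $I^*$ using Lemma 5 and $2\sqrt{XD}\le\frac78X+\frac87D$. For a cheap cell, $V>k$ and $I^*\le2dk$, so
$$I-I^*\le2d(V-k)+\tfrac78(V^2/k-1)+\tfrac87D.$$
For a non-cheap cell, start from $I\ge(\sqrt k/V)I$, and use $I^*\le2d\bar k$ from Lemma 3. Writing $x^+=\max\{x,0\}$, we get
$$I^*-I\le2d\bar k(1-k^{-1/2})^++\tfrac78(1-k/V^2)+\tfrac87D.$$

Put $b_0=0.03\,\omega+\frac37Ad^2$. Combining these two bounds with (17)–(19) and $\sum_Cj\approx0$ gives
$$2\sum_C(\bar V-1)\gtrsim\sum_C\Psi_C.\tag{20}$$
Here, for a non-cheap cell,
$$\Psi=2(\bar V-1)-2d\bar k(1-k^{-1/2})^+-\tfrac78(1-k/V^2)-\theta(\bar k-1)+\sigma j,$$
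and for a cheap cell,
$$\Psi=2(V-1)-2d(V-k)-\tfrac78(V^2/k-1)+(\theta+8\omega)(1-k)+(\sigma+\tfrac43\omega)j-b_0n.$$

## 6. Estimates for a single cell

**Lemma 8.** *A non-cheap cell has $\Psi\ge0$. If $\delta<1/144$ and $V\ge1+2\delta$, then $\Psi\ge0.03\,\delta n$.*

*Proof.* If $V>2$, then $\Psi\ge\frac98-4d-\theta+\sigma j\ge\tau+\sigma j\ge\sigma n$. This proves both claims.

Let $1\le V\le2$. Since $1-k/V^2\le2(V-\sqrt k)$,
$$\Psi\ge\tfrac14(V-\sqrt k)+G(k)+\sigma j,$$
where
$$G(k)=2(\sqrt k-1)-\theta(\bar k-1)-2d\bar k(1-k^{-1/2})^+.$$

*Suppose $k<1$.* Then $j\ge1$ and $1-k\le\delta j$ by (1). As $k>8/9$, we have $1-\sqrt k\le0.515(1-k)$. Hence
$$\Psi\ge\tfrac14(V-1)-(0.902-\theta)\delta j+\sigma j=\tfrac14(V-1)+(0.098-d-0.515\,\delta)\delta j\ge0.$$
Under the additional hypotheses, this is at least $\delta/2+0.08\,\delta j\ge0.03\,\delta n$.

*Suppose $k\ge1$.* By (1), $k\ge k_n$, where $k_3=3/2$ and $k_n=1+\delta(6-n)^+$ for $n\ge4$. On $[1,2]$ the function
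$$G(k)=\tau(k-1)-(1+d)(\sqrt k-1)^2$$
is concave, and on $[2,\infty)$ the function $G$ is increasing. So $G(k)\ge\min\{G(k_n),G(2)\}$.

For $i=0,1,2$ we have $G(1+i\delta)\ge i\tau\delta-1.03\,i^2\delta^2/4\ge i\sigma$. Moreover,
$$G(3/2)\ge\tau/2-0.053,\qquad G(2)\ge\tau-0.177,\qquad3\sigma\le0.3\,\tau-0.015.$$
Since $\tau\ge1/4$, both $G(3/2)$ and $G(2)$ exceed $3\sigma$. Thus $G(k)\ge\sigma(6-n)^+$, and $\Psi\ge0$.

Under the additional hypotheses, $\theta<1/3$, $d<0.01$ and $\tau>0.65$. Differentiating with respect to $\sqrt k$ shows that $G(k)-\sqrt k/4$ increases on $[1,\infty)$. Hence
$$\Psi\ge\tfrac14(V-\sqrt{k_n})+G(k_n)+\sigma j.$$
For $n\ge4$, this is at least $\delta/4+\sigma j^+\ge0.03\,\delta n$. For $n=3$, it is at least $G(3/2)-3\sigma>0.09$. $\square$

**Lemma 9.** *A cheap cell satisfies*
$$\Psi\ge\begin{cases}0.015\,\delta^2,&\delta\ge1/144,\\ 0.015\,\delta^2-0.03\,\delta(n-22)^+,&\delta<1/144.\end{cases}$$

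*Proof.* Put $z=1-k$, so that $0<z\le\min\{\delta j,1/9\}$. We have $V^2/k-1\le2.2(V-\sqrt k)$ and $\frac78\cdot2.2+2d<2$. So the first three terms of $\Psi$ total at least
$$2(\sqrt k-1)-2d(\sqrt k-k)\ \ge\ -(1+d)z-(1-\sqrt k)^2\ \ge\ -(1+d)z-0.265\,z^2.$$
The resulting coefficient of $z$ in $\Psi$ is $-(1+d-\theta-8\omega)<0$. Replacing $z$ by $\delta j$ in this linear term gives
$$\Psi\ge j\,\phi(j)-0.265\,z^2,\tag{21}$$
where
$$\phi(j)=\gamma\delta(6+28\delta)-0.515\,\delta^2-b_0(1+6/j).$$

Let $j_0=\min\{16,1/(9\delta)\}>1$. We claim that
$$\phi(j)\ge0.28\,\delta^2\min\{j,j_0\}\qquad(j\ge1).\tag{22}$$
As $\phi$ is increasing and concave, it suffices to check $\phi(j)\ge0.28\,\delta^2j$ at $j=1$ and at one real point $j\ge j_0$. Write $\Pi=(1+2\delta)(1+10\delta)^2$, so that $b_0=0.18\,\gamma\delta+\frac37\gamma^2\Pi$.

The table lists $\phi(j)-0.28\,\delta^2j$, divided by $\delta^2$ in the first two rows. Each expression is concave in $\delta$, so it is enough to evaluate it at the ends of the range.

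| Range of $\delta$ | $j$ | Expression | Lower bounds at the two ends |
|---|---|---|---|
| $[0,\ 0.015]$ | $1$ | $3.945+28\delta-3\Pi$ | $0.94,\ \ 0.27$ |
| $[0,\ 0.015]$ | $16$ | $0.7575+28\delta-\frac{33}{56}\Pi$ | $0.16,\ \ 0.37$ |
| $[0.015,\ 0.1]$ | $1$ | $0.0711\delta-0.375\delta^2-0.000675\,\Pi$ | $6\cdot10^{-5},\ \ 10^{-4}$ |
| $[0.015,\ 0.1]$ | $\frac1{9\delta}$ | $\frac{0.53}{9}\delta-0.095\delta^2-(1+54\delta)b_0$ | $5\cdot10^{-4},\ \ 2\cdot10^{-4}$ |

This proves (22).

If $\delta\ge1/144$ or $j\le16$, then $z\le\delta\min\{j,j_0\}$, and so $z^2\le\delta^2j\min\{j,j_0\}$. Otherwise $j_0=16<j$, and
$$z^2\le z\delta j=16\delta z+z\delta(j-16)\le16\,\delta^2j+\delta(n-22)/9.$$
Insert these bounds and (22) into (21), and use $0.265/9<0.03$. $\square$

## 7. Proofs of the main results

**Proof of Theorem 1.** By (20), it suffices to prove
$$\sum_C\Psi_C\gtrsim0.015\,\delta^2N_-(R).\tag{23}$$
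For $\delta\ge1/144$, this follows at once from Lemmas 8 and 9.

Let $\delta<1/144$, and call a cell *expensive* if $V\ge A=1+2\delta$. We bound the number of non-expensive neighbours of a cheap cell $C$.

The perimeter of $C$ is less than 2. Hence $C$ lies in a translate of $\frac12M$, centred at the midpoint of two points that halve its perimeter. A non-expensive neighbour has diameter less than $A$, so it lies in $C+AM$. Every cell has area at least 1. By monotonicity of mixed area, the number of such neighbours is at most
$$|C+AM|-|C|\le(A+A^2)|M|\le\Big(\frac{73}{72}+\Big(\frac{73}{72}\Big)^2\Big)\frac{9\pi^2}8<23.$$

So at least $(n-22)^+$ edges of $C$ border expensive cells. Let every expensive cell transfer $0.03\,\delta$ to each of its cheap neighbours. By Lemma 8, every non-cheap cell keeps a nonnegative amount. By Lemma 9, every cheap cell ends with at least $0.015\,\delta^2$. This proves (23). $\square$

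**Proof of Corollary 2.** The case $\delta=0$ was treated in Section 2. Let $\delta>0$, and put
$$X_+=\sum_C(\bar V-1)^+,\qquad X_-=\sum_C(1-V)^+.$$
Every cell has $V\ge\sqrt{8/9}>0.94$, so $X_-\le0.06\,N_-(R)$. Theorem 1 therefore gives $X_+\gtrsim(1+\delta^2/9)X_-$.

For $\alpha=1-\delta^2/8$, the mean value theorem yields
$$\frac1\alpha\sum_C(V^\alpha-1)\ge2^{\alpha-1}X_+-0.94^{\alpha-1}X_-\gtrsim0,$$
because $(2/0.94)^{\delta^2/8}\le e^{0.095\,\delta^2}\le1+\delta^2/9$. Larger exponents follow from the power mean inequality. $\square$
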